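# Convergence and Corrections to Scaling of the Persistence Length: Analytical Results for Self-Avoiding Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistence length $\lambda_N$ of a self-avoiding walk (SAW) is the mean projection of its end-to-end vector on its first step. The evidence that it has a finite limit has been numerical. We express $\lambda_N$ exactly as a convolution and prove convergence at and above the upper critical dimension. For the nearest-neighbor SAW on $\mathbb Z^d$, $d\ge5$, the error is $O(N^{-(d-2)/2})$, with an extra logarithm for $d=5$. For the weakly self-avoiding walk on $\mathbb Z^4$, whose size is superdiffusive, we prove convergence at a polynomial rate. In two dimensions we give a conformal field theory derivation, which is not a proof. It yields a finite limit, the correction exponent $1/4$, and a universal amplitude ratio $13/10$.

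## I. INTRODUCTION

The SAW is the basic lattice model of a polymer in a good solvent [1]. The number of $N$-step walks is expected to grow as $c_N\sim\mu^NN^{\gamma-1}$, and their mean square size as $\langle R_N^2\rangle\sim N^{2\nu}$, with a leading non-analytic correction of relative order $N^{-\Delta_1}$. How well the chain remembers its first step $u_1$ is measured by the persistence length
$$\lambda_N=\langle u_1\cdot R_N\rangle .$$

Its large-$N$ behavior has been disputed. In two dimensions Grassberger [2] proposed a small power law, and Redner and Privman [3] a logarithm. Eisenberg and Baram [4] estimated $\langle u_1\cdot u_j\rangle\sim j^{-1.34(5)}$, which implies a finite limit. Schäfer and coworkers [5] treated bond correlations by the $\epsilon$-expansion and argued for logarithmic anomalies in $d=2$.

Granzotti, Martinez and da Silva [6] derived the identity
$$\langle R_N^2\rangle-\langle R_{N-1}^2\rangle=2\lambda_N-1, \tag{1}$$
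with both averages taken over $N$-step walks. They fitted their data in $d=2,3$ by a constant plus terms of order $N^{2\nu-2}$ and $N^{2\nu-1-\Delta_1}$. Later simulations support a finite limit on further lattices [7].

Much less has been proved. In low dimensions, $|\lambda_N|\le\langle|R_N|\rangle$ gives $o(N)$ by sub-ballisticity [8], and $N^{3/4+o(1)}$ on the honeycomb lattice by a recent preprint [9]. In high dimensions, the lace expansion [10] gives diffusive behavior [11] and the local limit of the walk [12]. A finite $\lambda_\infty$ is natural in that setting, but we have found no theorem about it, and the error terms stated in [11] are too weak for the rate below. In $d=4$ the usual convergence proof for the lace expansion fails, because the bubble diagram diverges.

We ask two questions. (i) Can convergence be proved, including in a case where $\langle R_N^2\rangle/N$ is unbounded? (ii) What governs the corrections? Our rigorous answers follow. The two models are defined in Sec. II.

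**Theorem 1.** *For the nearest-neighbor SAW on $\mathbb Z^d$, $d\ge5$, there is a finite $\lambda_\infty$ such that*
$$\lambda_N=\lambda_\infty+\begin{cases}O(N^{-3/2}\ln N),&d=5,\\ O(N^{-(d-2)/2}),&d\ge6.\end{cases}\tag{2}$$

**Theorem 2.** *For each $0<\delta<1/4$ there is $g_0>0$ such that the weakly self-avoiding walk on $\mathbb Z^4$ with coupling $0<g<g_0$ satisfies*
$$\lambda_N=\lambda_\infty+O(N^{-\delta}),\qquad \lambda_\infty=1+\tfrac14G_{\rm rw}(e)\,g+O(g^2). \tag{3}$$
*Here $G_{\rm rw}=(-\Delta)^{-1}$ is the lattice Green function and $e$ is a unit lattice vector.*

Section II derives the convolution formula and the bounds common to both theorems. Section III proves the theorems and then treats $d=2$ by field theory. Section IV contains concluding remarks.

## II. CONVOLUTION FORMULA AND ANALYTICAL BOUNDS

*Models.* The **strict model** is the uniform measure on the $c_N$ nearest-neighbor SAWs of $N$ steps from the origin.

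In the **weak model**, a continuous-time walk jumps to each neighbor at rate one for a duration $N>0$. It is weighted by $e^{-gI}$, where $I=\sum_xL_\omega(x)^2$ and $L_\omega(x)$ is the time the path $\omega$ spends at $x$. Here $c_N=E[e^{-gI}]$, and $u_1$ is the first jump, or zero if there is none.

In both models $c_{N+M}\le c_Nc_M$. Hence $\mu=\lim c_N^{1/N}$ exists and
$$a_N:=c_N\mu^{-N}\ge1 .$$
A path of duration $|\omega|$ has weight $w(\omega)$, equal to $\mu^{-|\omega|}$ times the indicator of self-avoidance or times $e^{-gI}$, respectively.

In the weak model, a sum over paths means an expectation, integrated over the duration when this is free. A sum over ways of cutting a path means an integral over the cutting times. By the Markov property, the pieces are then summed independently, as in the strict model.

Put $[x]=1+|x|$ and
$$G(x)=\sum_{\omega:0\to x}w(\omega),\qquad \chi(\epsilon)=\sum_{\omega:\,\omega(0)=0} w(\omega)e^{-\epsilon|\omega|}.$$
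Let $H=G-\delta_0$ in the strict model and $H=2gG$ in the weak model.

*Published input.* We use the following results.

**(P1)** Strict model, $d\ge5$. The limit $A=\lim a_N$ is finite, and
$$\rho:=\|G\|_2\|H\|_2<1$$
[11]. For $d=5$ the latter comes from the bound $\|H\|_2^2\le0.493$. Also $G(x)\le C[x]^{2-d}$ [13].

**(P2)** Weak model, $d=4$, small $g$. By [14],
$$\chi(\epsilon)\sim A_g\,\epsilon^{-1}(\ln\epsilon^{-1})^{1/4},\qquad \ln\mu=-2gG_{\rm rw}(0)+O(g^2).$$
Moreover $G(x)\le C_0[x]^{-2}$, with $C_0$ independent of $g$. For $x\ne0$, this follows from Proposition 2.1 of [15] and the decomposition of the two-point function preceding it, on letting $\epsilon\downarrow0$. For $x=0$, cutting at the first jump gives $G(0)\le(1+8G(e))/(8+\ln\mu)$.

*Expansion.* We use the inclusion–exclusion form of the lace expansion [1,10]. A continuous-time lace expansion was developed in [16]. For a path $\eta$ followed by a path $\omega$,
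$$w(\eta\omega)=w(\eta)K(\eta,\omega)w(\omega),\qquad 0\le K\le1. \tag{4}$$
In the strict model $K=\prod_{s=1}^{|\omega|}\bigl(1-U_\eta(\omega(s))\bigr)$, where $U_\eta$ is the indicator of the sites of $\eta$ other than its endpoint. In the weak model $K=\exp\bigl(-\int_0^{|\omega|}U_\eta(\omega(s))\,ds\bigr)$, where $U_\eta=2gL_\eta$.

Telescoping the product, or differentiating the exponential, gives
$$K(\eta,\omega)=1-\sum_{\omega=\eta'\omega'}h(\eta,\eta'),\qquad h(\eta,\eta')=U_\eta(\text{end of }\eta')\,K(\eta,\eta'^{-}). \tag{5}$$
In the strict model $|\eta'|\ge1$, and $\eta'^-$ is $\eta'$ without its last step. In the weak model $\eta'^-=\eta'$.

Let $\eta_0$ be the part of a walk up to and including its first step. Applying (4) and (5) alternately, we obtain
$$w(\omega)=\sum_{n\ge0}(-1)^n\sum_{\omega=\eta_0\cdots\eta_n\omega'}W\,w(\omega'),\qquad W=w(\eta_0)\prod_{i=1}^nh(\eta_{i-1},\eta_i)\,w(\eta_i). \tag{6}$$
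The iteration terminates in the strict model. In the weak model, its $n$th term and remainder are at most $\mu^{-N}(2gN^2)^n/n!$ for $|\omega|=N$, so it converges absolutely.

Let $\eta_i$ run from $x_i$ to $x_{i+1}$, and put $\tau=\sum_{i=0}^n|\eta_i|$. Define signed measures on durations by
$$p(B)=\sum_{n\ge0}(-1)^n\sum_{\eta_0,\dots,\eta_n}W\,1_{\tau\in B},\qquad k(B)=\sum_{n\ge0}(-1)^n\sum_{\eta_0,\dots,\eta_n}W\,1_{\tau\in B}\;u_1\cdot x_{n+1}. \tag{7}$$
Let $\bar p$ and $\bar k$ be the positive measures obtained by dropping the signs and replacing $u_1\cdot x_{n+1}$ by $|x_{n+1}|$.

Now multiply (6) by $u_1\cdot R_N$ and sum over $\omega$. The last piece $\omega'$ does not interact with the others, so its displacement averages to zero by inversion symmetry. Therefore
$$a_N\lambda_N=\int_{[0,N]}a_{N-t}\,k(dt). \tag{8}$$
If $\bar k$ has finite mass, we set $\lambda_\infty=k[0,\infty)$, an absolutely convergent series. Then
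$$\lambda_N-\lambda_\infty=\frac1{a_N}\int_{[0,N]}(a_{N-t}-a_N)\,k(dt)-k(N,\infty). \tag{9}$$

In the strict model write $k_m$ and $p_m$ for the masses at $m$. Summing (6) alone gives
$$a_N=\sum_{m=1}^Np_ma_{N-m},\qquad N\ge1. \tag{10}$$
As a check, $k_1=2d/\mu$, $k_2=0$ and $k_3=2d/\mu^3$. Equation (8) then gives the correct value $\lambda_3=1+(2d-1)^{-1}+(2d-1)^{-2}$.

*Diagrams.* Let $n\ge1$ and $y_i=x_{i+1}-x_i$. By (5),
$$W\le w(\eta_n)\prod_{i=0}^{n-1}w(\eta_i)\,U_{\eta_i}(x_{i+2}).$$
The factor with $i=0$ forces $x_2=0$. Hence
$$|y_1|=1,\qquad x_{n+1}=y_2+\dots+y_n .$$
Its sum over $\eta_0$ is $2d/\mu$ in the strict model and $O(g)$ in the weak model.

For $1\le i<n$, cut $\eta_i$ at its visit to $x_{i+2}$ and use $K\le1$. Its summed weight is then at most $G(y_i+y_{i+1})H(y_{i+1})$. Thus the sum of $W$ is bounded by the initial factor times
$$D_n=\sum_{y_2,\dots,y_n}\Bigl[\prod_{i=2}^{n}f_{2i-3}(y_{i-1}+y_i)\,f_{2i-2}(y_i)\Bigr]f_{2n-1}(y_n), \tag{11}$$
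where $f_l=G$ for odd $l$ and $f_l=H$ for even $l$.

We call these $2n-1$ factors *lines*. Each stands for a subpath, and $\tau$ equals $|\eta_0|$ plus the durations of all the lines. A restriction or weight on the duration of a subpath can therefore be inserted in the corresponding line.

*Long lines.* Let $G^{>t}$ be the part of $G$ coming from durations greater than $t$. We show that, for $t>0$,
$$\|G^{>t}\|_\infty\le\begin{cases}Ct^{1-d/2}&\text{under (P1)},\\ C_g\,t^{-1}\ln(2+t)&\text{under (P2)}.\end{cases} \tag{12}$$
Since $G$ is bounded, we may assume $t\ge2$. Let $G_t(x)=\sum_{\omega:0\to x}w(\omega)e^{-|\omega|/t}$ and $q=1+1/d$.

A path with duration in $(t,2t]$ can be cut into $d+1$ pieces in at least $t^d/d!$ ways. By (4) and Young's inequality, the total weight of such paths from $0$ to $x$ is at most
$$Ct^{-d}\,G_t^{*(d+1)}(x)\le Ct^{-d}\bigl(\|G_t\|_q^q\bigr)^d .$$
Take $r^2=\chi(1/t)=\|G_t\|_1\ge1$ and split the sum at $|x|=r$:
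$$\|G_t\|_q^q\le C\sum_{|x|\le r}[x]^{(2-d)q}+Cr^{(2-d)/d}\chi(1/t)\le Cr^{1+2/d}.$$
The weight is therefore at most $Ct^{-d}\chi(1/t)^{1+d/2}$. We have $\chi(1/t)\le Ct$ under (P1) and $\chi(1/t)\le C_gt(\ln t)^{1/4}$ under (P2). Summing over dyadic intervals proves (12).

## III. RESULTS FOR THE SAW MODEL

### Five and more dimensions: proof of Theorem 1

Put $\sigma=(d-2)/2\ge3/2$. Let $\ell(t)=\ln(2+t)$ for $d=5$ and $\ell(t)=1$ for $d\ge6$.

*Step 1: tails of the kernels.* We claim that, for $t\ge1$,
$$\bar p(t,\infty)\le Ct^{-\sigma},\qquad \bar k(t,\infty)\le Ct^{-\sigma}\ell(t). \tag{13}$$

We use the standard pairing of lines [1]. In (11), the variable $y_i$ occurs only in $f_{2i-3}$, $f_{2i-2}$ and $f_{2i-1}$. Bound any chosen line $f_l$ by its supremum. Then sum the variables, starting at that line and moving outward in both directions. Each variable occurs in exactly two remaining factors when its turn comes. So, for any nonnegative even functions,
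$$D_n\le\|f_l\|_\infty\prod\|f*f'\|_\infty, \tag{14}$$
where the product runs over consecutive pairs of the other lines. At most one pair is $(G,G)$, which contributes at most $\|G\|_2^2$. Every other pair consists of one $G$ and one $H$, and contributes at most $\rho<1$.

Suppose $t<\tau\le2t$ with $t\ge2$. Some line has duration greater than $t/(4n)$, and we choose it as $f_l$. Equations (12) and (14) give
$$\bar p(t,2t]\le C\sum_nn^{1+\sigma}\rho^n\,t^{-\sigma}\le C't^{-\sigma}.$$

For $\bar k$, use $|x_{n+1}|\le\sum_{i=2}^n|y_i|$ and attach the factor $|y_i|$ to the line $f_{2i-2}$. If that is the long line, use $|y_i|\le|y_{i-1}+y_i|+|y_{i-1}|$ instead. These factors attach to $f_{2i-3}$ and $f_{2i-4}$, except that $|y_1|=1$ needs no line.

Every line has displacement at most $2t$. The one pair containing a weighted line is therefore bounded by
$$C\sup_y\sum_{|x|\le2t}[x]^{3-d}[y-x]^{2-d}\le C\sum_{|x|\le2t}[x]^{5-2d}\le C\ell(t).$$
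The first inequality follows by treating $|y-x|\ge|x|$ and $|y-x|<|x|$ separately. Hence
$$\bar k(t,2t]\le C\sum_nn^{2+\sigma}\rho^n\,t^{-\sigma}\ell(t).$$
Dyadic summation proves (13).

*Step 2: increments of $a_N$.* Let $b_0=1$ and $b_n=a_n-a_{n-1}$. We claim that
$$b_n=O(n^{-\sigma}). \tag{15}$$
Denote generating functions by hats. Equation (10) gives $\hat a(z)=1/(1-\hat p(z))$ for $|z|<1$. By (13), $\sum m|p_m|<\infty$, so $\hat p$ is Lipschitz on the closed unit disk.

Since $a_N\to A$, the quantity $(1-r)\hat a(re^{i\varphi})$ tends to $A$ as $r\uparrow1$ if $e^{i\varphi}=1$, and to zero otherwise. The first case gives $\hat p(1)=1$. The second shows that $\hat p\ne1$ elsewhere on the unit circle, since $\hat p(e^{i\varphi})=1$ would imply $|\hat a(re^{i\varphi})|\ge c/(1-r)$.

Thus $1-\hat p(z)=(1-z)\hat v(z)$, where
$$v_n=\sum_{m>n}p_m=O(n^{-\sigma}),\qquad \hat v(1)=1/A .$$
The function $\hat v$ has no zero on the closed disk, and $\hat b=1/\hat v$. Wiener's lemma gives $\sum|b_n|<\infty$.

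Differentiating $\hat b=1/\hat v$ gives
$$nb_n=-\sum_{j=0}^n(b*b)_{n-j}\,jv_j .$$
Suppose $b_n=O(n^{-\alpha})$ for some $\alpha\ge0$. Then $b*b$ is summable and also $O(n^{-\alpha})$. Splitting the sum at $j=n/2$,
$$n|b_n|\le Cn^{1-\sigma}+Cn^{-\alpha}\sum_{j=1}^{n}j^{1-\sigma}\le Cn^{1-\sigma}+Cn^{1/2-\alpha}.$$
So $\alpha$ improves to $\min(\sigma,\alpha+\frac12)$. Starting at $\alpha=0$, finitely many repetitions prove (15).

*Step 3: conclusion.* Insert $a_N-a_{N-m}=\sum_{j<m}b_{N-j}$ into (9), and use $a_N\ge1$:
$$|\lambda_N-\lambda_\infty|\le\sum_{j=0}^{N-1}|b_{N-j}|\,\bar k(j,\infty)+\bar k(N,\infty).$$
Both sequences in the convolution are summable, by (13) and (15). Splitting at $j=N/2$ bounds the right side by $CN^{-\sigma}\ell(N)$. This proves Theorem 1. ∎

For $d\ge5$ one has $\nu=1/2$ and expects $\Delta_1=(d-4)/2$ [17]. The two corrections used in [6], continued to these dimensions, would be $N^{-1}$ and $N^{-(d-4)/2}$. Theorem 1 shows that **both are absent** from $\lambda_N$. By (1), the same holds for $\langle R_N^2\rangle-\langle R_{N-1}^2\rangle$.

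### Four dimensions: proof of Theorem 2

Here $\|G\|_2=\infty$, so (14) is of no use. Instead we write $D_n=(\mathcal T^{n-1}G)(y_1)$, where
$$(\mathcal Tf)(y)=2g\sum_{y'}G(y+y')\,G(y')\,f(y').$$
Up to a constant, $\mathcal T$ behaves like $g(-\Delta)^{-1}|y|^{-2}$, the operator of Hardy's inequality. It contracts suitable power laws even though the bubble diagram diverges.

*Step 1: contraction.* We use the elementary convolution bound on $\mathbb Z^4$,
$$\sum_{y'}[y+y']^{-\alpha}[y']^{-\beta}\le C_{\alpha,\beta}[y]^{4-\alpha-\beta}\qquad(\alpha,\beta<4,\ \ \alpha+\beta>4). \tag{16}$$
With $\phi_s(y)=[y]^{-s}$, (P2) and (16) give
$$\mathcal T\phi_s\le C_s\,g\,\phi_s\qquad(0<s<2), \tag{17}$$
where $C_s$ does not depend on $g$.

Choose $\theta$, $\kappa$ and $s_0$ such that
$$2\delta<\theta<\tfrac12,\qquad 2\theta<\kappa<1,\qquad 1+\kappa<s_0<2 .$$
The four numbers $s_0$, $s_0-1$, $s_0-\kappa$ and $s_0-1-\kappa$ lie in $(0,2)$. Let $C_*$ be the largest of their constants in (17). Choose $g_0$ so that (P2) holds and $C_*g_0\le1/2$.

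*Step 2: a moment of the kernel.* We claim that
$$\int(1+t^\theta)\,\bar k(dt)<\infty. \tag{18}$$
By (12), weighting a line by the $\theta$th power of its duration replaces $G$ by
$$\theta\int_0^\infty t^{\theta-1}G^{>t}(x)\,dt\le C_g\int_0^\infty t^{\theta-1}\min\bigl\{[x]^{-2},\,t^{-1}\ln(2+t)\bigr\}dt\le C_g[x]^{\kappa-2}. \tag{19}$$
The last bound follows by splitting at $t=[x]^2$.

Bound $|x_{n+1}|$ by $\sum_i|y_i|$. Bound $\tau^\theta$ by the sum of the $\theta$th powers of $|\eta_0|$ and of the line durations. A weight on $\eta_0$ is harmless, because its duration has an exponential tail. We obtain $O(n^2)$ diagrams, each with one factor $|y_i|$ and at most one line of type (19).

Evaluate each diagram from the right. The last line is at most $C\phi_{s_0}$, or $C_g\phi_{s_0-\kappa}$ if it is of type (19). The remaining operations act as follows:

- Multiplication by $|y_i|$ takes $\phi_s$ to at most $\phi_{s-1}$.
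- An application of $\mathcal T$ containing the line (19) takes $\phi_s$ to at most $C_g\phi_{s-\kappa}$. This is (16) with $(\alpha,\beta)=(2-\kappa,2+s)$ or $(2,2+s-\kappa)$, which applies because $s\in\{s_0,s_0-1\}$ satisfies $\kappa<s<2$.
- Any other application of $\mathcal T$ preserves the exponent and gives a factor $C_*g$.

Only the four chosen exponents occur. The integral in (18) is therefore at most $C_g+C_g\sum_nn^22^{-n}<\infty$.

Without the duration weight, all these constants are independent of $g$. Including the initial factor $O(g)$, the term of order $n\ge2$ in $\lambda_\infty$ is at most $Cn(C_*g)^n$. The term $n=1$ vanishes because $x_2=0$. Hence, by (P2),
$$\lambda_\infty=8\int_0^\infty e^{-(8+\ln\mu)t-gt^2}dt+O(g^2)=1+\frac g4\Bigl(G_{\rm rw}(0)-\frac18\Bigr)+O(g^2).$$
Since $G_{\rm rw}(0)-\frac18=G_{\rm rw}(e)$, this is the expansion in (3).

*Step 3: a ratio estimate.* The input (P2) concerns generating functions, whereas (9) needs information at fixed $N$. We first bound $a_N$ by a submultiplicativity argument like that of [18]. From $a_N\le a_ta_{N-t}$ we get $a_N^{1/2}\le(a_t+a_{N-t})/2$. Averaging over $t\in[0,N]$ gives, for $N\ge2$,
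$$1\le a_N\le\bigl(3N^{-1}\chi(1/N)\bigr)^2\le C_g(\ln N)^{1/2}. \tag{20}$$

Next we show that $\psi(N)=\ln a_N$ is nearly convex. This is a continuous-time counterpart of Kesten's ratio argument [19]. Write the holding times of a path with $j$ jumps as $N$ times a point $\mathbf s$ of the unit simplex. Then
$$c_N=e^{-8N}\sum_{j\ge0}\ \sum_{j\text{-step paths}}N^j\int e^{-gN^2I_{\mathbf s}}\,d\mathbf s,$$
where $I_{\mathbf s}$ does not depend on $N$. Differentiating twice,
$$N^2\psi''(N)=\operatorname{Var}(j-2gI)-\langle j+2gI\rangle .$$
Jensen's inequality gives
$$e^{\langle gI\rangle}\le1/c_N,\qquad e^{\langle j\rangle}\le E[e^j]/c_N\le e^{14N}/c_N .$$
Since $c_N\ge\mu^N$, both averages are $O(N)$. Therefore $\psi''(N)\ge-C/N$.

For $N\ge4$, Taylor's formula now yields
$$\psi(N\pm\sqrt N)\ge\psi(N)\pm\sqrt N\,\psi'(N)-C .$$
Together with (20), this gives $|\psi'(N)|\le C_gN^{-1/2}\ln N$. We use the derivative bound for $t\le\sqrt N$ and (20) for larger $t$. For large $N$ and all $0\le t\le N$, the result is
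$$|a_{N-t}-a_N|\le C_g(\ln N)^2\min\{1,t/\sqrt N\}\le C_g(\ln N)^2N^{-\theta/2}\,t^\theta. \tag{21}$$

*Step 4: conclusion.* Equations (9), (18) and (21) give
$$|\lambda_N-\lambda_\infty|\le C_g(\ln N)^2N^{-\theta/2}+C_gN^{-\theta}=O(N^{-\delta}).$$
This proves Theorem 2. ∎

For this model, Theorem 1.1 of [15] gives
$$\frac1{\chi(\epsilon)}\int_0^\infty a_N\langle R_N^2\rangle e^{-\epsilon N}dN\sim C\epsilon^{-1}(\ln\epsilon^{-1})^{1/4}.$$
A bound $\langle R_N^2\rangle\le C(1+N)$ would make the left side $O(\epsilon^{-1})$. Hence $\limsup\langle R_N^2\rangle/N=\infty$. Theorem 2 thus establishes, in $d=4$, the effect observed in [6]: the chain swells without bound relative to a random walk, while its persistence length converges.

### Two dimensions: field-theoretic derivation

This part is **not a mathematical proof**, and the theorems do not depend on it. It rests on two standard assumptions about the $O(n)$ model at $n=0$ [20].

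(a) A local modification of the end of the walk expands in scaling fields with an odd number of legs. The primary fields $V_{(r,s)}$ have $2r$ legs, integer spin $rs$, and dimension
$$\zeta(r,s)=\tfrac34r^2+\tfrac13s^2-\tfrac1{12}.$$
The ordinary end is $\phi=V_{(1/2,0)}$, with $\zeta_0=5/48$. Also $\nu=3/4$ and $\gamma=43/32$.

(b) The critical continuum measure is conformally covariant, and the length of a path scales with exponent $1/\nu$.

Consider the operator that starts a square-lattice walk with the step $e$. Only its part odd in $e$ contributes to $\lambda_N$, and that part consists of fields of odd spin.

Replacing $\phi$ by a field of dimension $\zeta$ multiplies the weight by $\xi^{-(\zeta-\zeta_0)}$, where $\xi\sim N^\nu$. The factor $R_N$ supplies one more power of $\xi$. The contribution to $\lambda_N$ is thus of order $N^{-\nu(\zeta-\zeta_0-1)}$. The three lowest odd-spin fields are:

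| Field | $\zeta-\zeta_0$ | Contribution to $\lambda_N$ |
|---|---|---|
| $\partial\phi$ | $1$ | constant |
| $V_{(1/2,\pm2)}$ | $4/3$ | $N^{-1/4}$ |
| $V_{(3/2,\pm2/3)}$ | $89/54$ | at most $N^{-35/72}$ |

The first contribution is exactly constant. Inserting $e\cdot\partial\phi$ translates the whole walk, which shifts its mean endpoint by $e$ regardless of bulk corrections to scaling. Analytic dependence of the coefficients on the fugacity adds only relative corrections of order $1/N$. We obtain
$$\lambda_N=\lambda_\infty+\alpha N^{-1/4}+O(N^{-35/72}). \tag{22}$$
No symmetry forces $\alpha$ to vanish, although we do not compute it.

The gap $4/3$ agrees with the Gaussian winding law of Duplantier and Saleur [21]. A winding angle $\vartheta$ of variance $\frac83\ln\xi$ has $\langle e^{i\vartheta}\rangle\sim\xi^{-4/3}$.

The same argument, applied to the position after $j$ steps with $1\ll j\ll N$, gives $\langle u_1\cdot u_j\rangle\sim j^{-5/4}$. Reference [4] reports the exponent $1.27$ from a direct fit, and $1.34(5)$ after an extrapolation using $j\le40$. The choice of exponent matters for $\lambda_\infty$: Ref. [6] finds $2.525(4)$ with correction exponent $1/2$ and $2.664(3)$ with $0.34$.

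A further consequence follows from the method of Cardy and Saleur [22]. Let $S_N$ be the center of mass of the walk. A translation shifts $S_N$ and $R_N$ equally, so
$$\langle u_1\cdot S_N\rangle=\lambda_\infty+\alpha_{\rm cm}N^{-1/4}+\cdots$$
with the same limit.

Let $M$ be the signed critical measure on paths that start at the vector field $V_{(1/2,\pm2)}$ and have a free end. Apply an infinitesimal special conformal map $f$ with $f(0)=0$, $f'(0)=1$ and $|f'(y)|=1+b\cdot y$. The primary field at the origin is unchanged. The integrated end acquires the factor $|f'(R)|^{2-\zeta_0}$, and the length becomes $N(1+b\cdot S/\nu)$. Invariance of $M[e^{-\epsilon N}]$ therefore gives
$$(2-\zeta_0)\,M\bigl[b\cdot R\;e^{-\epsilon N}\bigr]=\frac\epsilon\nu\,M\bigl[N\,b\cdot S\;e^{-\epsilon N}\bigr].$$
The densities of $M[b\cdot R]$ and $M[b\cdot S]$ in $N$ are a common multiple of $\alpha N^{\gamma-5/4}$ and $\alpha_{\rm cm}N^{\gamma-5/4}$. Integrating over $N$, we find
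$$\frac{\alpha_{\rm cm}}{\alpha}=\frac{\nu(2-\zeta_0)}{\gamma-1/4}=\frac{91/64}{35/32}=\frac{13}{10}. \tag{23}$$
In particular, $\frac13\bigl(13\lambda_N-10\langle u_1\cdot S_N\rangle\bigr)$ should tend to $\lambda_\infty$ with no $N^{-1/4}$ term.

## IV. CONCLUDING REMARKS

The convolution formula (8) reduces the persistence length to the mass of a kernel supported near the start of the chain. We used it to prove convergence for the nearest-neighbor SAW in every dimension $d\ge5$, with a rate that excludes the leading corrections expected for $\langle R_N^2\rangle$. We also proved convergence for the weakly self-avoiding walk in four dimensions, where the chain is superdiffusive and the bubble diagram diverges.

We have not proved convergence in $d=2$ or $3$, the dimensions simulated in [6], or for the strict model in $d=4$. We have also not proved lower bounds matching (2) and (3). In two dimensions, Eqs. (22) and (23) replace fitted exponents by exact predictions under assumptions (a) and (b), and both can be tested by simulation.

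## REFERENCES

[1] N. Madras and G. Slade, *The Self-Avoiding Walk* (Birkhäuser, 1993).

[2] P. Grassberger, Phys. Lett. A **89**, 381 (1982).

[3] S. Redner and V. Privman, J. Phys. A **20**, L857 (1987).

[4] E. Eisenberg and A. Baram, J. Phys. A **36**, L121 (2003).

[5] L. Schäfer, A. Ostendorf and J. Hager, J. Phys. A **32**, 7875 (1999); L. Schäfer and K. Elsner, Eur. Phys. J. E **13**, 225 (2004).

[6] C. R. F. Granzotti, A. S. Martinez and M. A. A. da Silva, arXiv:1508.06905.

[7] C. R. F. Granzotti, F. L. Ribeiro, A. S. Martinez and M. A. A. da Silva, *Persistence length convergence and universality for the self-avoiding random walk*, J. Phys. A **52** (2019).

[8] H. Duminil-Copin and A. Hammond, Commun. Math. Phys. **324**, 401 (2013); E. Arikök, C. Panagiotis, N. Pischke and T. Powell, arXiv:2610.40520.

[9] OpenAI, *Mass and covering exponents for fixed-length honeycomb walks*, preprint (2026), github.com/openai/math.

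[10] D. Brydges and T. Spencer, Commun. Math. Phys. **97**, 125 (1985).

[11] T. Hara and G. Slade, Commun. Math. Phys. **147**, 101 (1992); Rev. Math. Phys. **4**, 235 (1992).

[12] G. F. Lawler, Ann. Probab. **17**, 1367 (1989).

[13] T. Hara, Ann. Probab. **36**, 530 (2008).

[14] R. Bauerschmidt, D. C. Brydges and G. Slade, Commun. Math. Phys. **337**, 817 (2015); **338**, 169 (2015).

[15] R. Bauerschmidt, G. Slade, A. Tomberg and B. C. Wallace, Ann. Henri Poincaré **18**, 375 (2017), arXiv:1511.02790.

[16] D. Brydges, T. Helmuth and M. Holmes, Commun. Pure Appl. Math. **74**, 2251 (2021).

[17] A. L. Owczarek and T. Prellberg, J. Phys. A **34**, 5773 (2001).

[18] T. Hutchcroft, Ann. Probab. **47**, 2801 (2019).

[19] H. Kesten, J. Math. Phys. **4**, 960 (1963).

[20] B. Nienhuis, Phys. Rev. Lett. **49**, 1062 (1982); P. Di Francesco, H. Saleur and J.-B. Zuber, J. Stat. Phys. **49**, 57 (1987); S. Ribault, arXiv:2411.17262.

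[21] B. Duplantier and H. Saleur, Phys. Rev. Lett. **60**, 2343 (1988).

[22] J. L. Cardy and H. Saleur, J. Phys. A **22**, L601 (1989).
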